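\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\pf}{\par\noindent{\em\underline{Proof}}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{add}{Addendum}
\begin{document}

\title{The maximal number of handles of a real algebraic surface
with a given number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Petrovsky--Oleinik inequality bounds the first Betti number of a
nonsingular real surface of degree $d$ in $\R P^3$ with $b_0$ components:
$b_1\le h^{1,1}+2b_0-2$. We prove that this bound is attained exactly, for
every $d\ge 14$ and every $b_0$ from $1$ to $1+\lfloor (d-14)/8\rfloor^2$.
Moreover, in this range the inequality and the parity of $b_1$ form a complete
system of restrictions on the Betti numbers.

The extremal surfaces are obtained by Harnack's induction along rational
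curves with solitary nodes. In the last step we create a double point and
smooth it so that many components of genus 2 appear while the Euler
characteristic keeps its least possible value.
\end{abstract}

\section{Introduction}
\subsection{The Petrovsky--Oleinik inequality and Viro's conjecture}
Let $X$ be a nonsingular real surface of degree $d$ in $P^3$. I.G.Petrovsky and
O.A.Oleinik \cite{PO} proved that
\begin{equation}\label{PO}
2-h_d\le\chi(\R X)\le h_d,\qquad h_d=h^{1,1}(\C X)=\frac{2d^3-6d^2+7d}{3}
\end{equation}
(see \cite{DK} for the history and for Comessatti's contribution). In terms of
the $\Z_2$-Betti numbers of $\R X$ the left inequality reads
$b_1\le h_d+2b_0-2$.

O.Ya.Viro \cite{V1} constructed M-surfaces of every degree with $b_1=h_d$, and
conjectured that $b_1$ never exceeds $h_d$. This would mean that the left
inequality is strict for all disconnected surfaces. I.Itenberg \cite{I}
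disproved the conjecture. Larger values of $b_1$ were then obtained by F.Bihan
\cite{Bi} and E.Brugall\'e \cite{Br} for $d\to\infty$, and by A.Renaudineau
\cite{Re} for $d=6$. These results are lower estimates. I know of no earlier
exact determination, in large degree, of the maximum of $b_1$ for a given
$b_0\ge2$.

\subsection{Description of the paper}
We find this maximum, and all the possible values of $b_1$, when $b_0$ is at
most about $d^2/64$. The difficulty is that no loss is allowed in any of the
$d$ steps of the construction or in any of the pieces of the patchwork.

Several ideas are borrowed. The induction by adding a plane is that of Harnack
and Viro \cite{V1}. The curves of \ref{rat} are rational Harnack curves,
cf.\ R.Kenyon and A.Okounkov \cite{KO}. Itenberg \cite{I} had the idea of
planting in a surface the double plane branched along a counterexample to the
Ragsdale conjecture. The cubic of \ref{block} is modelled on Brugall\'e's
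reducible trigonal curves \cite{Br}. What is new is a block that gives an
additional component with no loss of Euler characteristic, together with a way
of placing such blocks in a surface, again with no loss.

As far as I recall, the sharpness of the left inequality (\ref{PO}) is
discussed in Viro's note \cite{V2}, which I was not able to consult. I
therefore claim no priority for the case $b_0=1$, which is proved here as a
step of the construction.

\section{Notations and the statement of the main theorem}
Let $S_\gamma$ be the sphere with $\gamma$ handles. Let $M_d(\gamma)$ be
$S_\gamma$ if $d$ is even, and $\R P^2$ with $\gamma$ handles if $d$ is odd.
Put
$$\gamma_d=\Big\lfloor\frac{h_d}{2}\Big\rfloor,\qquad
g_k=\frac{(k-1)(k-2)}{2},\qquad p_d=\sum_{1\le k<d}g_k .$$
Thus $\chi(M_d(\gamma_d))=2-h_d$, and $p_d=\binom{d-1}{3}$ is the geometric
genus in degree $d\ge1$. We shall use the identity
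\begin{equation}\label{diff}
h_{k+1}-h_k=k(k+1)+2g_k-1 .
\end{equation}
Let $N(d)=\lfloor (d-14)/8\rfloor^2$ for $d\ge14$, and $N(d)=0$ for $d<14$.

\begin{theorem}
Let $d\ge1$ and $1\le b_0\le N(d)+1$. There is a nonsingular real surface of
degree $d$ in $P^3$ whose real part has $b_0$ components and first
$\Z_2$-Betti number $b_1$ if and only if
$$b_1\equiv d\pmod 2\qquad\mbox{and}\qquad 0\le b_1\le h_d+2b_0-2 .$$
\end{theorem}

\begin{add}
Let $0\le n\le N(d)$ and $0\le s\le p_{d-1}$, or else $n=0$ and
$0\le s\le p_d$. There is a nonsingular real surface $X$ of degree $d$ such that
$$\R X\cong M_d(\gamma_d-n)\sqcup nS_2\sqcup sS_0 .$$
In particular, if $s=0$ then $\R X$ has $n+1$ components and
$\chi(\R X)=2-h_d$.
\end{add}

\subsection{Remark}
By the Smith--Thom inequality, $\chi(\R X)=2-h_d$ implies
$b_0\le 1+p_d/2\sim d^3/12$. Theorem 1 does not reach this range, and it says
nothing about the right inequality (\ref{PO}). So it does not determine the
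absolute maxima of $b_0$ and $b_1$.

\section{The proof of Theorem 1 and Addendum 1}
It suffices to construct surfaces without real singular points, since a small
perturbation removes the others. We use coordinates $(x_0:x_1:x_2:z)$ in $P^3$.
Let $L\subset\R P^3$ be the plane $z=0$, let $o=(1:0:0)\in L$, and put
$x=x_1/x_0$, $y=x_2/x_0$.

\subsection{Rational curves with solitary nodes}\label{rat}
\subsubsection{Lemma}\label{harn}
{\em Let $k\ge1$. Suppose that either $a=b=\delta=0$, or $2\le a$, $b=a+1<k$
and $\delta=(a-1)(b-1)/2$. There is an irreducible real plane curve $H=0$ of
degree $k$ with the following properties.
\begin{description}
\item[a)] Outside $o$ it meets the lines $x_0=0$ and $x_1=0$ transversally, in
$k$ and $k-a$ real points respectively. None of these points is a vertex of
the coordinate triangle.
\item[b)] If $a=0$ then $H(o)\ne0$. If $a>0$ then the principal part of $H$ at
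$o$, for the weights $a,b$ of $x,y$, is proportional to $y^a-x^b$.
\item[c)] Its real part consists of a circle and $g_k-\delta$ solitary nodes
that lie off the coordinate lines. It has no other singularities outside $o$.
\end{description}}

\pf Put
$$x_0=\prod_{i=1}^{k}(t-\lambda_i),\qquad
x_1=t^a\prod_{i=1}^{k-a}(t-\mu_i),\qquad
x_2=t^b\prod_{i=1}^{k-b}(t-\nu_i)$$
with distinct real numbers such that $\lambda_i<\mu_j<0<\nu_l$ for all
$i,j,l$. The function $|x_1/x_2|$ is strictly monotone to the left of all the
$\mu_j$, being a product of decreasing positive fractional linear functions.
Likewise $|x_2/x_0|$ is strictly monotone between $\max\lambda_i$ and $0$.
Hence the parametrization is birational onto a curve of degree $k$, and a)
holds. Rescaling $x$ and $y$ gives b).

On the upper half-plane consider the map
$\pi^{-1}(\arg x_1-\arg x_0,\arg x_2-\arg x_0)$, the argument of each linear
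factor being taken in $(0,\pi)$. Let $t$ run along the real axis, passing just
above the marked points. Its image goes once around the convex polygon with
vertices $(0,0)$, $(0,k-b)$, $(a,k)$, $(k,k)$. So every interior point of this
polygon is a value of the map. There are $g_k-\delta$ interior lattice points,
and each gives a pair of conjugate imaginary values of $t$ with a real image.
A point that is the image of $m$ such pairs has delta invariant at least
$m(2m-1)$. The point $o$ contributes $\delta$, and the sum of all delta
invariants is $g_k$. Therefore each pair gives an ordinary node and there are
no further singularities. This proves c).

\subsubsection{A sequence of curves}\label{seq}
Fix $d$, and for $1\le k\le d$ let $H_k$ be a form of degree $k$ given by
\ref{harn}. We take $a=0$, except that $a>0$ is allowed for $k=d-1$. For small
$t>0$ put
$$G_k=\pm H_k\ \mbox{ if $d-k$ is odd},\qquad
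G_k=\pm t^kH_k(x_0/t,\,tx_1,\,x_2)\ \mbox{ if $d-k$ is even}.$$
Denote by $\Gamma_k$ the real circle of the curve $G_k=0$. We claim that, for
a suitable choice of the signs,
\begin{description}
\item[a)] $G_{k+1}$ has $k(k+1)$ simple zeros on the smooth part of $\Gamma_k$;
\item[b)] $G_{k-1}G_{k+1}>0$ at all singular points of the curve $G_k=0$.
\end{description}
Let $d-k$ be even. The substitution $x_0=tu$, $x_2=1$ turns the system
$G_k=G_{k\pm1}=0$ into $H_k(u,tx_1,1)=H_{k\pm1}(tu,x_1,1)=0$. For $t=0$ this
system has $k(k\pm1)$ simple real solutions, which proves a). As $t\to0$ the
nodes of $G_k$ tend to $(0:1:0)$, where $H_{k\pm1}\neq0$. If $d-k$ is odd,
then $G_{k-1}G_{k+1}$ tends to a nonzero multiple of $x_0^{2k}$. In both cases
$G_{k-1}G_{k+1}$ has the same sign at all singular points of $G_k$. Choosing
the signs of the forms one after another we get b).

\subsection{Adding a plane}
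\subsubsection{Lemma}\label{step}
{\em Let $F$ be a real form of degree $k$ whose real zero set $Y\subset\R P^3$
is nonsingular. Suppose that $Y\cap L$ lies in one component $Y^0$ of $Y$ and
consists of a circle $\Gamma$ of transversal intersection and some solitary
nodes of $F|_L$. Let $G(x_0,x_1,x_2)$ be a form of degree $k+1$ that does not
vanish at the nodes and has exactly $r>0$ zeros on $\Gamma$, all simple. Let
$A(x_0,x_1,x_2)$ be a form of degree $k$. At each node consider three cases:
$$\mbox{\rm(i)}\ \ A^2<4GF_z;\qquad
\mbox{\rm(ii)}\ \ A^2>4GF_z>0\ \mbox{ and }\ AF|_L\le0\mbox{ near the node};$$
$$\mbox{\rm(iii)}\ \ GF_z<0,\ \mbox{ or }\ A^2>4GF_z>0\ \mbox{ and }\
AF|_L\ge0\mbox{ near the node}.$$
Suppose that each node is of one of these types. Let $\sigma$ be the number of
nodes of type {\rm(ii)}, and $\tau$ the number of nodes of types {\rm(i)} and
{\rm(ii)} together. Then for small $\epsilon>0$ the real surface
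$$z(F+\epsilon A)+\epsilon^2G=0$$
is nonsingular. It consists of a copy of $Y-Y^0$, of $\sigma$ spheres, and of
one more component. This component contains the intersection of the surface
with $L$, and its Euler characteristic is $\chi(Y^0)+1-r-2\tau$.}

\pf Away from $Y\cap L$ the new surface is a small isotopic displacement of
$Y\cup L$.

Near $\Gamma$ put $u=F+\epsilon A$. Where $G\ne0$, the equation
$uz=-\epsilon^2G$ defines a hyperbola times an interval. Near a zero of $G$
the functions $u,z,G$ are coordinates, and the surface is a disk adjacent to
all four half-sheets of $Y\cup L$. So this part of the surface retracts to a
graph with $r$ vertices and $2r$ edges, and contributes $-r$ to the Euler
characteristic. Since $r>0$, it joins together all the pieces into which
$\Gamma$ cuts $Y^0$ and $L$.

Near a node $q$ write the surface $F+\epsilon A=0$ as a graph
$z=\phi+\epsilon\alpha$ over a small disk in $L$. Here $\phi$ has a
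nondegenerate extremum $0$ at $q$, and $\phi$ has the sign of $-F|_L/F_z$. By
the Weierstrass preparation theorem the new surface is given by
$$z^2-(\phi+\epsilon\alpha')z+\epsilon^2\beta=0 ,$$
where $\alpha',\beta$ are analytic in $\epsilon$ and in the point of the disk,
and equal $-A/F_z$ and $G/F_z$ at $q$ when $\epsilon=0$. It is thus the double
of the set where the discriminant is non-negative. If $\beta<0$ we get two
disjoint disks. If $\beta>0$ the discriminant is the product of the two
functions $\phi+\epsilon(\alpha'\pm2\sqrt\beta)$. Each of them either has no
zeros or vanishes transversally on one small circle. Hence the discriminant is
negative on a disk in case (i), on an annulus in case (ii), and nowhere in
case (iii). In case (i) the sheets $Y$ and $L$ get joined by a tube. In case
(ii) we get a tube and a sphere. In case (iii) the sheets are separated. Each
tube contributes $-2$. The spheres miss $L$ because $G(q)\ne0$.

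\subsubsection{Remark}\label{rem}
The nodes of an irreducible nodal plane curve of degree $k$ impose independent
conditions on forms of degree $k$. So for such a curve $F|_L=0$ the values of
$A$ at the nodes are arbitrary. Any node can be given type (iii), and a node
with $GF_z>0$ can be given any of the three types.

If there are no nodes, the same proof applies with an ellipsoid $Q=0$ in place
of $L$ and the surface $QF+\epsilon G=0$, where $G$ is a form of degree $k+2$
in four variables. The Euler characteristic of the new component is then
$\chi(Y^0)+2-r$.

\subsection{Proof of Addendum 1 for $n=0$}\label{zero}
Take the forms of \ref{seq} and define
$$F_1=z+G_1,\qquad F_{k+1}=z(F_k+\epsilon_kA_k)+\epsilon_k^2G_{k+1},$$
choosing each $\epsilon_k>0$ sufficiently small. Then $F_k|_L$ is a positive
multiple of $G_k$. At the singular points of $G_k$ the derivative
$\partial F_k/\partial z$ has the sign of $G_{k-1}$. Hence, when $H_k$ has no
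cusp, \ref{step} applies with $r=k(k+1)$ and with $GF_z>0$ at all the $g_k$
nodes. Give each node type (i) or (ii). The Euler characteristic of the main
component changes by $1-k(k+1)-2g_k$, which is $h_k-h_{k+1}$ by (\ref{diff}).

By induction the real zero set of $F_k$ is $M_k(\gamma_k)\sqcup sS_0$, where
$s$ can be any number from $0$ to $p_k$. Taking $a=0$ for all the curves we
obtain the case $n=0$. If $H_{d-1}$ has a cusp, the argument is valid up to
$F_{d-1}$.

\subsection{Admissible polynomials}
To treat $n>0$ we need a special polynomial in two variables. We build it by
Viro's patchworking theorem \cite{V3}, which we now recall.

Call a real Laurent polynomial $f(x,y)$ with Newton polygon $\Pi$
nondegenerate if it defines a nonsingular curve in $(\R^*)^2$ and its
truncations to the sides of $\Pi$ have only simple roots. The moment map
identifies each open quadrant with the interior of a copy of $\Pi$. The sign
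of $f$ extends to the sides and the vertices of these copies by means of the
truncations. The four copies with this sign form the {\em chart} of $f$.

Let $\nu$ be a convex piecewise linear function defining a lattice subdivision
of $\Pi$. Suppose that the truncation of $\sum c_{ij}x^iy^j$ to each cell is
nondegenerate and has this cell as its Newton polygon. The theorem states that
for small $t>0$ the {\em patchworked} polynomial
$\sum c_{ij}t^{\nu(i,j)}x^iy^j$ is nondegenerate, and that its chart is
homeomorphic to the union of the charts of the cells, quadrant by quadrant and
side by side.

Call a lattice point {\em even} if both its coordinates are even, and
{\em odd} otherwise. Let $\omega(\Pi)$ be the number of odd points in the
interior of $\Pi$, and $e(\Pi)$ the number of even points on its boundary.
Call a nondegenerate polynomial $f$ {\em admissible} if
\begin{description}
\item[a)] its coefficients on $\partial\Pi$ are positive at even points and
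negative at odd points;
\item[b)] its truncations to the sides have only real roots;
\item[c)] $\chi(\{f>0\}\cap(\R^*)^2)=3-\omega(\Pi)+e(\Pi)$.
\end{description}
This property is preserved by affine lattice transformations that preserve the
set of even points, and by positive rescalings of $x$, $y$ and $f$.

\subsubsection{Lemma}\label{glue}
{\em Suppose that the truncations to all the cells of a convex subdivision are
admissible, that all inner vertices are odd, and that every inner edge
containing an even point is primitive. Then the patchworked polynomial is
admissible.}

\pf Conditions a) and b) are clear. To check c) we add up the Euler
characteristics with compact support of the positive parts of the open faces.
An inner vertex is positive in two of its four copies. Consider an inner edge
of lattice length $l$ without even points. Its line contains no even points
either, so its four copies form two pairs with opposite signs. One pair
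contains one positive arc and the other contains $l+1$. This makes $3+(l-1)$
arcs, and $l-1$ is the number of interior points of the edge. A primitive edge
with an even end gives $3+1$ positive arcs.

Let $n_2,n_1,n_0$ be the numbers of cells, inner edges and inner vertices. At
an even point of $\partial\Pi$ the number of adjacent cells exceeds the number
of adjacent inner edges by one. Hence the total is
$3(n_2-n_1+n_0)-\omega(\Pi)+e(\Pi)$. Finally, $n_2-n_1+n_0=1$.

\subsubsection{Auxiliary cells}\label{aux}
The following polynomials are admissible. The quadrants are listed in the
order $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$.
\begin{description}
\item[a)] A trinomial with the prescribed signs, whose triangle has primitive
sides and no odd interior points. The positive set is one disk in each
quadrant, except that it is empty in the first quadrant if all three vertices
are odd.

\item[b)] The polynomial $-y(c(x)+xy)$, where $c$ has positive coefficients
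and simple real roots. Up to the transformations above, this covers every
triangle of lattice height one without even points. The positive set is empty
in the first quadrant and is a disk in each of the others.

\item[c)] The polynomial $(x-r_1)(x-r_2)-y$ with $0<r_1<r_2$. Here $e=2$, and
the positive set consists of $2,1,1,1$ disks.

\item[d)] The polynomial $c-\alpha(x+x^{-1})-\beta(y+y^{-1})$ with
$\alpha,\beta>0$ and $2|\alpha-\beta|<c<2(\alpha+\beta)$. The positive set
consists of $0,1,1,1$ disks. After a rescaling, the four vertex coefficients
can be arbitrary negative numbers.

\item[e)] The polynomial $\mu(x)-\frac12(y+y^{-1})$, where
$\mu(x)=-1-x^{-1}\prod_{i=1}^{2a-2}(x-r_i)$, $a\ge2$, and the $r_i\ge1$ are
distinct and close to $1$. Here $\omega=a-2$ and $e=0$. For $x>0$ we have
$\mu<1$, and the set $\{\mu\le-1\}$ has $a-2$ compact and two non-compact
components. For $x<0$ we have $\mu\ge3$. So the positive set is respectively
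empty, a disk with $a-2$ holes, a disk, and a disk. Its Euler characteristic
is $5-a=3-\omega$.
\end{description}
In all five cases the positive set is connected in each of the last three
quadrants, and each of its components in the first quadrant adjoins an even
vertex.

\subsubsection{The main block}\label{block}
{\em There is an admissible polynomial with Newton polygon $|i-1|+|j-1|\le3$
with the following property. In the first quadrant its positive set is a disk
with two holes, with compact closure in the open quadrant. All the other
components of the positive set reach the boundary of the chart.}

\pf Consider in the plane with coordinates $U,V$ the polynomials
$$h=V^2-UV+\frac{(U+2)(U+3)}{100},\qquad P=(V-U)h-\eta ,$$
where $\eta>0$ is small. For still smaller $\theta>0$ put
$$f(x,y)=xy\,P\big(-1+\theta(x+x^{-1}),\,-\theta(y+y^{-1})\big).$$
The truncations of $f$ to the sides come from the cubic form
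$(V-U)(V^2-UV+U^2/100)$. They have negative coefficients and simple real roots.

The hyperbola $h=0$ has a left branch over $U\le U_-$ and a right branch over
$U\ge U_+$. Here $U_\pm$ are the roots of $24U^2-5U-6$, so that
$-1<U_-<0<U_+$. We have $h<0$ exactly inside the two branches. The right
branch lies in the sector $0<V<U$. The left branch lies in the sector $U<V<0$,
except over the segment $-3\le U\le-2$. Over the interior of this segment its
upper arc is above the line $V=0$ and its lower arc is below the line $V=U$.
The cubic $(V-U)h=0$ thus has two nodes, $(-3,-3)$ and $(-2,-2)$. The term
$-\eta$ smooths them and joins the negative regions. The cubic $P=0$ is
transversal to the lines $U=-1$ and $V=0$ and does not pass through their
common point. Hence $f$ is nondegenerate.

Each quadrant of $(\R^*)^2$ is folded four-to-one onto one of the four
quarter-planes bounded by these two lines, slightly shifted. Let $W$ be the
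image of the set $\{f>0\}$. Suppose $W$ meets the two sides of the
quarter-plane in $m$ intervals altogether. Put $c=1$ if $W$ contains the
corner, and $c=0$ otherwise. Then the preimage of $W$ has Euler characteristic
$4\chi(W)-2m+c$. The four sets $W$ are as follows, up to a small isotopy.
\begin{description}
\item[$(+,+)$:] $U\ge-1$, $V\le0$, $P>0$. This is the triangle $-1\le U<V\le0$
with the tip of the left branch removed. It meets $V=0$ in one interval and
$U=-1$ in two. Here $\chi(W)=1$, $m=3$, $c=1$, and we get $-1$.

\item[$(+,-)$:] $U\ge-1$, $V\ge0$, $P<0$. This is the sector $0\le V<U$ with
the inside of the right branch removed. Here $\chi(W)=1$, $m=1$, $c=0$, and we
get $2$.

\item[$(-,+)$:] $U\le-1$, $V\le0$, $P<0$. This consists of the two
contractible regions $\{V<U,\,h>0\}$ and $\{V>U,\,h<0\}$, joined at the two
nodes. It meets $V=0$ in one interval and $U=-1$ in two. Here $\chi(W)=0$,
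$m=3$, $c=0$, and we get $-6$.

\item[$(-,-)$:] $U\le-1$, $V\ge0$, $P>0$. This is the quarter-plane with a cap
over $[-3,-2]$ removed. Here $\chi(W)=1$, $m=3$, $c=1$, and we get $-1$.
\end{description}
The sum is $-6$. The polygon has 13 interior lattice points, of which 9 are
odd, and it has no even boundary points. So $f$ is admissible. The first set
$W$ is bounded and contains the corner, so its preimage is connected and has
compact closure. It is a disk with two holes. The other three sets $W$ are
connected and contain sectors at infinity.

\subsection{A polynomial with many bounded positive regions}
\subsubsection{Proposition}\label{tri}
{\em Let $a\ge10$, $b=a+1$, $\delta=(a-1)(b-1)/2$, $0<\kappa<1$ and
$0\le n\le\lfloor(a-6)/4\rfloor^2$. Give $x,y$ the weights $a,b$. There is a
real polynomial
$$f=(y^a-x^b)^2-\kappa x^{2b}+(\mbox{terms of weight less than }2ab)$$
with nonsingular real zero set such that the set $\{f>0\}\subset\R^2$ has Euler
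characteristic $2-ab-\delta$ and has exactly $n$ bounded components, each of
them a disk with two holes.}

\medskip
The proof occupies \ref{t1}--\ref{end}. Let $\Delta$ be the triangle with
vertices $(0,0)$, $(2b,0)$, $(0,2a)$. Cut off the triangle
$\Delta'=\{i,j\ge0,\ i+j\le2a-1\}$. Join the point $q=(1,2a-1)$ to the four
vertices of the remaining quadrilateral. We get a convex subdivision of
$\Delta$ into $\Delta'$ and four triangles with apex $q$:
\begin{itemize}
\item $T_0$, of height one, over the side $i+j=2a-1$ of $\Delta'$;
\item $T_1$, over the segment from $(2a-1,0)$ to $(2b,0)$;
\item $T_2$, over the hypotenuse of $\Delta$, which has lattice length two;
its height is one, since $q$ has weight $2ab-1$;
\item $T_3$, a primitive triangle.
\end{itemize}
The four edges at $q$ are primitive.

\subsubsection{An admissible polynomial on $T_1$}\label{t1}
The triangle $T_1$ contains the convex quadrilateral with vertices $q$,
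$(2a-1,0)$, $(2a-1,1)$, $(2a-3,4)$. All the even interior points of $T_1$ lie
on the line $i+j=2a$, in the interior of this quadrilateral. With the origin
at $(2a-2,2)$ and the basis $(-1,1)$, $(-1,2)$, it is the Newton polygon of
\ref{aux}\,e).

Add the other lattice points of $T_1$ one at a time, in such an order that the
convex hull acquires just one lattice point at each step. Join each new point
to the boundary lattice points visible from it. Rapidly increasing heights
show that the resulting subdivision is convex. Its other cells are primitive
triangles, on which we use \ref{aux}\,a). Lemma \ref{glue} gives an admissible
polynomial on $T_1$.

\subsubsection{An admissible polynomial on $\Delta'$}\label{dprime}
Put $u=i+j$, $v=i-j$. The lines on which $u$ or $v$ is an odd integer form a
grid. We call its squares {\em small}. Their vertices are odd points, and
their centers have either two even or two odd coordinates.

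First cut $\Delta'$ along the lines $u\equiv1,3\pmod 8$ and
$v\equiv\pm3\pmod 8$. The full cells of this convex subdivision consist of
$3\times3$, $3\times1$, $1\times3$ or $1\times1$ small squares. The
$3\times3$ squares are centered at the points $(3+4k,3+4l)$ with
$k\equiv l\pmod 2$. They are even translates of the polygon of \ref{block}.
Call the eight cells around such a square its {\em frame}. The centers of
these cells have two odd coordinates. The frame lies in $\Delta'$ if
$k,l\ge1$ and $k+l\le(a-6)/2$. There are $\lfloor(a-6)/4\rfloor^2$ such
squares, and they are pairwise disjoint. Choose $n$ of them and call them
{\em blocks}.

Now refine the subdivision in three steps.
\begin{enumerate}
\item Join the center of each cell of the frames of the blocks to the vertices
of this cell.
\item Introduce as vertices all the grid points outside the blocks. Outside
the blocks and their frames, cut along all the lines of the grid. In a
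rectangle of a frame, join the new vertices to the center.
\item Join the center of each remaining small square with an odd center to its
vertices. Split each half-square along an axis into two primitive triangles at
the even point of its base.
\end{enumerate}
The result is convex. Steps 1 and 3 consist in lowering single points
slightly, and step 2 in adding a small multiple of $u^2+v^2$ to the heights of
the grid points that are used as vertices.

The cells are now of five kinds: blocks; small squares with an even center;
primitive triangles; triangles of height one over the sides of the blocks; and
triangles over the short sides of the rectangles of the frames. A triangle of
the last kind has odd vertices, primitive sides and a single interior point,
which is even.

Put the polynomial \ref{block}, multiplied by an even monomial, on each block.
Give the other vertices the coefficient $+1$ if they are even and $-1$ if they
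are odd. Give the interior points of triangles the coefficient $0$, and choose
the coefficients at the centers of the small squares by \ref{aux}\,d). By
\ref{aux} and \ref{glue} we get an admissible polynomial on $\Delta'$.

\subsubsection{The end of the proof}\label{end}
Take the polynomial of \ref{dprime} on $\Delta'$, and
$(y^a-x^b)^2-\kappa x^{2b}$ on the hypotenuse of $\Delta$. Rescale the
polynomial of \ref{t1} so that it agrees with them at $(2a-1,0)$ and $(2b,0)$.
The truncations to $T_0$, $T_2$, $T_3$ are then of types b), c), a) of
\ref{aux}. Patchworking with a function $\nu$ that vanishes on the hypotenuse
gives an admissible polynomial $f$ of the required form.

The triangle $\Delta$ has $2ab-a-b=ab+2\delta-1$ interior lattice points, of
which $\delta$ are even. So $\omega(\Delta)=ab+\delta-1$, while
$e(\Delta)=a+b+1$. The restrictions of $f$ to the axes have alternating
coefficients, so their $2b$ and $2a$ roots are positive. Hence $f>0$ on
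$a+b+4$ open intervals of the four half-axes, and also at the origin. Therefore
$$\chi(\{f>0\})=3-(ab+\delta-1)+(a+b+1)-(a+b+4)+1=2-ab-\delta .$$

The chart of $f$ is glued from $n$ blocks and cells of the types \ref{aux}.
Any two of the latter cells are joined by a chain of such cells with common
edges. In each of the last three quadrants every edge contains positive
points, and the positive part of each of these cells is connected. So in each
of these quadrants their positive parts form one connected set. It adjoins the
vertex $(2b,0)$ and is therefore unbounded. The positive parts of the blocks
in these quadrants are attached to it.

In the first quadrant we have the $n$ disks with two holes, and pieces that
adjoin even vertices. The even vertices lie on the axes, so these pieces are
joined to the positive sets of the neighbouring quadrants. This proves
\ref{tri}.

\subsection{Proof of Addendum 1 for $n>0$}
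Now $d\ge22$. Put $a=\lfloor d/2\rfloor-1$ and $b=a+1$. Then $d-2b$ is $0$ or
$1$, and $\lfloor(a-6)/4\rfloor^2=N(d)$. Take for $H_{d-1}$ the curve of
\ref{harn} with these $a,b$. By \ref{zero} we have a form $F_{d-1}$ with real
zero set $Y^0\sqcup sS_0$, where $\chi(Y^0)=2-h_{d-1}$. Replace $G_d$ by
$$G=\pm x_0^{d-2b}\prod_{j=1}^{2b}(x_1-jt'x_2)$$
with small $t'>0$. By \ref{harn}\,a) it has exactly
$$r=(d-2b)(d-1)+2b(d-1-a)=d(d-1)-2ab>0$$
zeros on $\Gamma_{d-1}-\{o\}$, and they are simple. The forms $G$ and
$G_{d-2}$ are close to multiples of $x_0^{d-2b}x_1^{2b}$ and $x_0^{d-2}$. So
we can choose the sign in such a way that $G_{d-2}G$ is positive at all the
nodes of $G_{d-1}$ and its principal part at $o$ is a positive multiple of
$x^{2b}$. Put
$$\Phi=zF_{d-1}+\epsilon^2G .$$

Give $x,y,z$ the weights $a,b,ab$. The principal part of $\Phi$ at $o$ is
$$z\big(c_1(y^a-x^b)+c_0z\big)+\epsilon^2c_2x^{2b}
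=\frac{c_1^2}{4c_0}\Big(w^2-(y^a-x^b)^2+\kappa x^{2b}\Big),$$
where $c_1\ne0$, $c_0c_2>0$, $w=y^a-x^b+2c_0z/c_1$ and
$\kappa=4\epsilon^2c_0c_2/c_1^2$. For small $\epsilon$ we have $0<\kappa<1$.

Fix a small weighted ball $B$ around $o$, of radius $\rho_0$, and rescale the
weighted sphere of radius $\rho$ to the unit sphere. For all
$\rho\in[0,\rho_0]$ the surfaces $L$ and $Y^0$ cut out on it two circles.
These cross transversally at two points, at which the rescaled $G$ is not
zero. By compactness, for small $\epsilon$ the equation $\Phi=0$ defines a
nonsingular curve on all these spheres. So the part of the surface $\Phi=0$
in $B$ is a cone.

Outside $B$ the proof of \ref{step} applies with $A=0$. All the
$\tau=g_{d-1}-\delta$ nodes are of type (i). Each of $Y^0$ and $L$ has lost a
disk, and they now meet along an arc. The two neighbourhoods of this arc, of
total Euler characteristic $2$, are replaced by a surface that retracts to a
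graph with $r+4$ vertices and $2r+2$ edges. Thus outside $B$ we have $s$
spheres and a connected surface with boundary, of Euler characteristic
$\chi(Y^0)-1-r-2\tau$.

Now take $f$ from \ref{tri}, and let $f_{ij}$ be its coefficients. Add to
$\Phi$ the polynomial
$$-\frac{c_1^2}{4c_0}\sum_{ai+bj<2ab}f_{ij}\,t^{2ab-ai-bj}x^iy^j$$
with a new small parameter $t>0$. Its degree is less than $2b\le d$, so the
surface still has degree $d$. This is Viro's smoothing of a
semi-quasihomogeneous singular point \cite{V3}. The surface outside $B$
undergoes an isotopy, and the cone is replaced by the affine surface
$W=\{w^2=f(x,y)\}$, which is its limit under the weighted dilation by $1/t$.

The curve $f=0$ has four ends, hence two non-compact components. Therefore
$\chi(W)=2(2-ab-\delta)-2$. The compact components of $W$ are the doubles of
the $n$ disks with two holes, that is, $n$ copies of $S_2$. The rest of $W$ is
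attached to the connected surface outside $B$. Leaving aside the $s$ spheres,
we get $n+1$ components of total Euler characteristic
$$\chi(Y^0)+1-(r+2ab)-2(\tau+\delta)=2-h_{d-1}+1-d(d-1)-2g_{d-1}=2-h_d$$
by (\ref{diff}). So the main component is $M_d(\gamma_d-n)$. Addendum 1 is
proved.

\subsection{Proof of Theorem 1}
The conditions are necessary by (\ref{PO}) and because
$\chi(\R X)\equiv\chi(\C X)\equiv d\pmod2$. For the converse put $s=b_0-1$ and
$\gamma=\lfloor b_1/2\rfloor$, so that $s\le N(d)$ and
$0\le\gamma\le\gamma_d+s$. If $\gamma\ge\gamma_d$, apply Addendum 1 with
$n=\gamma-\gamma_d$ and $s-n$ spheres. This is possible since
$N(d)\le p_{d-1}$. It remains to construct $M_d(\gamma)\sqcup sS_0$ for
$\gamma<\gamma_d$.

\subsubsection{Lemma}\label{inter}
{\em If $m\ge3$, $\gamma_{m-2}\le\gamma\le\gamma_m$ and $0\le s\le p_{m-2}$,
then $M_m(\gamma)\sqcup sS_0$ is realized in degree $m$.}

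\pf Take the forms of \ref{seq} for the degree $m$, without a cusp, and start
from the surface $F_{m-2}=0$ of \ref{zero} with $s$ spheres. We must change
the Euler characteristic of its main component by $2-\rho$, where $\rho$ is
any even number from $2$ to
$$(m-1)(m-2)+m(m-1)+2g_{m-2}+2g_{m-1}.$$
We shall use the fact that, along a generic path of forms, the number of zeros
on a smooth real algebraic circle changes by $2$ at a time.

Let $\rho\le(m-1)^2$. Make the surface nonsingular over $\C$, and take a
generic small ellipsoid that meets the main component in one circle. The
complex intersection curve is irreducible. So the restrictions of forms of
degree $m$ to the circle form a space of dimension $(m+1)^2-9$. Prescribing
alternating signs at that many suitable points, we get a form with at least
$(m+1)^2-10\ge(m-1)^2$ zeros on the circle. The $m$-th power of a suitable
linear form has no zeros there. Hence some form has exactly $\rho$ zeros, all
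simple, and we apply \ref{rem}.

Let $\rho>(m-1)^2$. Apply \ref{step} twice. The first time use $G_{m-1}$ and
give any number $\tau'\le g_{m-2}$ of the nodes type (i), and the others type
(iii). For the second time, note that some form of degree $m$ has at most
$m-1$ zeros on $\Gamma_{m-1}$: take a definite form, multiplied by a linear
form if $m$ is odd. So every even $r$ with $m-1\le r\le m(m-1)$ is available,
with all the nodes of type (iii). For $r=m(m-1)$ we can use $G_m$ and give any
number $\tau''\le g_{m-1}$ of the nodes type (i). The numbers
$\rho=(m-1)(m-2)+r+2\tau'+2\tau''$ cover the remaining range.

\subsubsection{Adding spheres}
Let $m\le d$ be the least positive integer of the parity of $d$ with
$\gamma\le\gamma_m$, and put $l=(d-m)/2$. By \ref{inter}, or trivially if
$m\le2$, the surface $M_m(\gamma)\sqcup s'S_0$ is realized in degree $m$ for
all $s'\le p_{m-2}$.

Suppose $l>0$. Let $Q$ be a polynomial in one variable of degree $l$ with $l$
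distinct real roots. Let $\ell$ be an affine function that is positive at
exactly $s''$ of the $l^3$ points $Q(x)=Q(y)=Q(z)=0$ and negative at the
others. For small $\epsilon>0$ the surface
$Q(x)^2+Q(y)^2+Q(z)^2=\epsilon\ell$ has degree $2l$, and its real part
consists of $s''$ spheres. Move it into a ball disjoint from the first
surface. The union realizes $M_d(\gamma)\sqcup sS_0$ for any
$s\le p_{m-2}+l^3$.

Finally, let $N(d)=\nu^2>0$, so that $d\ge8\nu+14$. If $l\ge\nu$ then
$l^3\ge N(d)$. Otherwise $m\ge6\nu+16$ and $p_{m-2}\ge N(d)$. Theorem 1 is
proved.

\section{Some applications of Theorem 1}
\subsection{Connected surfaces}
A closed connected surface is homeomorphic to the real part of a nonsingular
surface of degree $d$ in $P^3$ if and only if it is $M_d(\gamma)$ with
$\gamma\le\gamma_d$. This is the case $b_0=1$.

\subsection{Counterexamples to Viro's conjecture with two components}
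By (\ref{PO}), a surface with $b_1>h^{1,1}$ has at least two components. Two
components are enough in every degree $d\ge22$, since the surface
$M_d(\gamma_d-1)\sqcup S_2$ has $b_1=h_d+2$. More generally, for
$1\le n\le N(d)$ the least number of components of a surface of degree $d$
with $b_1=h_d+2n$ is exactly $n+1$.

\subsection{The index of a gradient}
V.I.Arnold \cite{A} interpreted (\ref{PO}) as a bound for the index of the
gradient of a form $F$ in four variables. For even $d$ this index equals
$1-\chi(\R X)$, so it is at most $h_d-1$. By Addendum 1 this value is attained
in every even degree, by forms whose projective zero set has any prescribed
number of components from $1$ to $N(d)+1$.

\subsection{Quotients by complex conjugation}
The quotient $\C X/conj$ is the manifold in which G.Mikhalkin \cite{M} defines
the complex separation and proves his congruences. If $\R X\ne\emptyset$, it
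is a smooth simply connected 4-manifold. The Hodge decomposition and the
Lefschetz formula give
$$b_2^+=p_d,\qquad b_2^-=\frac{h_d+\chi(\R X)}{2}-1 .$$
For the surfaces of Addendum 1 with $s=0$ its intersection form is therefore
positive definite. By the theorems of Donaldson \cite{D} and Freedman \cite{F}
the quotient is homeomorphic to the connected sum of $p_d$ copies of $\C P^2$.
Thus a definite quotient is compatible with a real part that has about
$d^2/64$ components.

\begin{thebibliography}{99}
\bibitem{A} V.I.Arnold, {\em Index of a singular point of a vector field, the
Petrovskii--Oleinik inequality, and mixed Hodge structures}, Funct. Anal.
Appl. 12 (1978).
\bibitem{Bi} F.Bihan, {\em Asymptotic behaviour of Betti numbers of real
algebraic surfaces}, Comment. Math. Helv. 78 (2003), 227--244.
\bibitem{Br} E.Brugall\'e, {\em Real plane algebraic curves with
asymptotically maximal number of even ovals}, Duke Math. J. 131 (2006);
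arXiv:math/0411097.
\bibitem{DK} A.Degtyarev, V.Kharlamov, {\em Topological properties of real
algebraic varieties: du c\^ot\'e de chez Rokhlin}, arXiv:math/0004134.
\bibitem{D} S.K.Donaldson, {\em An application of gauge theory to
four-dimensional topology}, J. Differential Geom. 18 (1983).
\bibitem{F} M.H.Freedman, {\em The topology of four-dimensional manifolds},
J. Differential Geom. 17 (1982).
\bibitem{I} I.Itenberg, {\em Topology of real algebraic T-surfaces}, Rev. Mat.
Univ. Complut. Madrid 10 (1997), supplementary issue.
\bibitem{KO} R.Kenyon, A.Okounkov, {\em Planar dimers and Harnack curves},
Duke Math. J. 131 (2006).
\bibitem{M} G.Mikhalkin, {\em The complex separation and extensions of Rokhlin
congruence for curves on surfaces}, arXiv preprint, 1992.
\bibitem{PO} I.G.Petrovsky, O.A.Oleinik, {\em On the topology of real
algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 13 (1949).
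\bibitem{Re} A.Renaudineau, {\em A real sextic surface with 45 handles},
arXiv:1412.4212.
\bibitem{V1} O.Ya.Viro, {\em Construction of M-surfaces}, Funktsional. Anal. i
Prilozhen. 13:3 (1979), 71--72.
\bibitem{V2} O.Ya.Viro, {\em Construction of multicomponent real algebraic
surfaces}, Dokl. Akad. Nauk SSSR 248 (1979), 279--282.
\bibitem{V3} O.Ya.Viro, {\em Patchworking real algebraic varieties},
arXiv:math/0611382.
\end{thebibliography}

\end{document}
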